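\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\ACC}{\mathsf{ACC}^0}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\tf}{\tilde f}

\begin{document}
\title[Automaticity versus hardness]{Automaticity versus $\TC$--Hardness\\ for Multiplicative Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11B85; 68Q17 Secondary 11N64; 11Y16}
\keywords{automatic sequences, multiplicative functions, Liouville's function, bounded depth circuits}

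\begin{abstract} We prove that Liouville's function $\lambda$ is $\TC$--hard in every base: circuits of constant depth and polynomial size that may evaluate $\lambda$ can compute majority. This is one case of a dichotomy. In a prime base $k$, a completely multiplicative function with values in a finite group of roots of unity either is $k$--automatic and lies in $\AC$, or is $\TC$--hard. More generally, let $f$ be a multiplicative function, not too sparsely supported, that has finite range or takes integer values of polynomial size. Then either majority reduces to $f$ at infinitely many input lengths, or one of $f(n)$ and $f(n)/n$ is periodic on the integers prime to the base.
\end{abstract}

\maketitle

\section{Introduction}

Coons \cite{Coons} proved that Liouville's function $\lambda(n)=(-1)^{\Omega(n)}$ is not $k$--automatic for any $k\geq2$. That is, no finite automaton can find $\lambda(n)$ from the base--$k$ digits of $n$. He treated several other classical functions as well, showed that $\varphi$ and $\rho=2^{\omega}$ are not $k$--regular, and suggested that $\lambda$ should be as far from automatic as a multiplicative function can be.

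The multiplicative functions that automata can compute are now known. A conjecture of Bell, Bruin, and Coons \cite{BBC} about them was proved by Klurman and Kurlberg \cite{KK} and by Konieczny \cite{Kon}, and was then sharpened as follows.

\begin{theorem}[Konieczny, Lema\'nczyk, and M\"ullner \cite{KLM}]\label{KLM} If $f$ is multiplicative and automatic, then there are a prime $p$ and eventually periodic functions $g$ and $\chi$ such that $f(p^in)=g(i)\chi(n)$ whenever $p\nmid n$.
\end{theorem}

Bell and Smertnig \cite{BS} obtained the corresponding result for regular sequences and Mahler series. These theorems do not say how difficult the remaining multiplicative functions are, and that is the question we take up.

Fix a base $k\geq2$. Integers are presented by their base--$k$ digits, each coded by a block of bits, with leading zeros allowed. A \emph{circuit} has NOT gates and AND and OR gates of unbounded fan--in, and its size is its number of wires. No uniformity is assumed. The class $\AC$ consists of the functions with circuits of constant depth and polynomial size. Adding gates that count modulo $q$ gives $\AC[q]$, and $\ACC$ is the union of these classes. Adding instead gates for the majority function
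$$\Maj_m(y)=\begin{cases}1&\mbox{if $|y|>m/2$},\\ 0&\mbox{otherwise},\end{cases}\qquad y\in\{0,1\}^m,\quad |y|=y_1+\cdots+y_m,$$
gives $\TC$, which contains $\ACC$. The closest earlier results are the next two.

\begin{theorem}[Green \cite{Green}]\label{Green} The functions $\mu$ and $\lambda$ are asymptotically orthogonal to every $\pm1$--valued $\AC$ function of the binary digits.
\end{theorem}

An \emph{$f$--circuit} may also use gates that receive an integer $n\geq1$ and return $f(n)$. The value is returned in a fixed code if $f$ has finite range, and by its sign and digits if $f$ is integer--valued. We call $f$ \emph{$\TC$--hard} if $\Maj_m$ has $f$--circuits of depth $O(1)$ and size $m^{O(1)}$ for all $m$. We call $f$ \emph{$\TC$--hard infinitely often} if such circuits exist for infinitely many $m$.

\begin{theorem}[Allender, Saks, and Shparlinski \cite{ASS}]\label{ASS} In base $2$, the characteristic functions of the primes and of the square--free numbers are $\TC$--hard.
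\end{theorem}

Theorem \ref{ASS} covers $\mu$. Its proof depends on the fact that these functions detect divisibility, since they vanish on whole residue classes. Liouville's function has mean zero on every residue class, so the method does not apply to it. Bounds are known for the degree and sparsity of $\lambda$ as a Boolean polynomial \cite{GW}, but we know of no earlier reduction of majority to $\lambda$. In Section \ref{auto} we give one.

\begin{theorem}\label{liouville} Liouville's function is $\TC$--hard in every base. In particular, $\lambda\notin\ACC$ unless $\ACC=\TC$.
\end{theorem}

The reduction uses only multiplicativity, and we can say exactly when it fails. Write
$$f^*(n)=\begin{cases}f(n)&\mbox{if $\gcd(n,k)=1$},\\ 0&\mbox{otherwise}.\end{cases}$$

\begin{theorem}\label{complete} Let $f$ be completely multiplicative with values in a finite group of roots of unity. Then either $f^*$ is a Dirichlet character modulo a power of $k$, or $f$ is $\TC$--hard.
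\end{theorem}

Suppose that $k$ is prime and that the first alternative holds. Then $f(n)$ is determined by the position of the lowest nonzero digit of $n$, taken modulo the order of $f(k)$, and by boundedly many digits from that position on. So $f$ is $k$--automatic and lies in $\AC$. Majority does not lie in $\AC$ \cite{FSS}, and a real character modulo a power of $2$ has conductor dividing $8$. This gives the following corollary.

\begin{corollary}\label{eight} Let $k$ be prime and let $f$ be as in Theorem \ref{complete}. Then exactly one of the following holds:
\begin{itemize}
\item[(i)] $f$ is $k$--automatic and lies in $\AC$;
\item[(ii)] $f$ is $\TC$--hard.
\end{itemize}
In base $2$, exactly eight completely multiplicative functions $f:\N\to\{-1,1\}$ fail to be $\TC$--hard.
\end{corollary}

For general multiplicative functions we need a mild condition on the zeros. Say that $f$ has \emph{dense support} if, for some $A$ and all large $x$,
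\begin{equation}\label{dense}\#\{n\leq x: f(n)\neq0\}\geq \frac{x}{(\log x)^A}.\end{equation}

\begin{theorem}\label{finite} Let $f:\N\to\C$ be multiplicative, with finite range and dense support. Then either $f^*$ is periodic, or $f$ is $\TC$--hard infinitely often.
\end{theorem}

Section \ref{reg} deals with unbounded functions. There the exceptional $f^*$ are $k$--regular.

\begin{theorem}\label{integer} Let $f:\N\to\Z$ be multiplicative, of at most polynomial growth, and with dense support. Then either $f^*(n)=n^j\chi(n)$ with $j\in\{0,1\}$ and $\chi$ periodic, or $f$ is $\TC$--hard infinitely often.
\end{theorem}

Razborov \cite{Raz} and Smolensky \cite{Smo} showed that circuits of fixed depth with gates counting modulo a fixed prime need size at least $\exp(m^c)$, with $c>0$, to compute $\Maj_m$ for any large $m$. Substituting circuits for the $f$--gates, we get an unconditional analogue of Theorem \ref{KLM} for such circuits.

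\begin{corollary} Let $p$ be a prime and let $f$ be as in Theorem \ref{finite} or \ref{integer}. Suppose that $f$ is computed on $L$--digit integers by circuits of constant depth and size $\exp(L^{o(1)})$ with gates counting modulo $p$. Then $f^*(n)$ or $f^*(n)/n$ is periodic.
\end{corollary}

The idea of the proof is as follows. We construct an integer $a$, and an integer $x$ that depends on $y\in\{0,1\}^m$, so that one term in the expansion of $ax$ involves $|y|$ and all the other terms are easy to compute. We guess $|y|$, complete the product accordingly, and call the result $z$. If the guess is right, then $f(z)=f(a)f(x)$, provided that $a$ and $x$ are coprime. If this identity exposes every wrong guess with noticeable probability, then $f$ can count. Otherwise $f$ is nearly invariant under some translation, and we show that this forces exact periodicity.

\section{Majority and (non)Automaticity}\label{auto}

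We use the standard fact that addition of two integers is in $\AC$, together with the following two results.

\begin{theorem}[Ajtai \cite{Ajt}, Ajtai and Ben-Or \cite{AB}]\label{apx} There are circuits of constant depth and polynomial size that accept every string in which at least $55\%$ of the bits are $1$, and reject every string in which at most $45\%$ of the bits are $1$.
\end{theorem}

\begin{theorem}[Iwaniec \cite{Iwa}]\label{jac} There is an absolute constant $c_0$ such that, if $M$ has at most $w\geq1$ distinct prime factors, then any $c_0w^3$ consecutive integers include one that is prime to $M$.
\end{theorem}

Iwaniec's bound is stronger, but this form is enough. It also holds for consecutive terms of a progression $\gamma \bmod Q$ with $\gcd(\gamma,Q)=1$: discard the primes dividing $Q$ from $M$, and multiply by an inverse of $Q$ modulo what remains.

The first part of the argument serves both this section and the next. Let $f$ be multiplicative and satisfy \eqref{dense}, with $A\geq1$ an integer. Assume either that $f$ has finite range, or that $f$ is integer--valued with $|f(n)|\leq n^A$. Throughout, $m$ is sufficiently large, and implied constants depend only on $f$ and $k$. Put
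$$B=10(A+2)^2,\qquad \eps=m^{-2B},\qquad \eta=m^{10-B},\qquad N_0=k^{m^6}.$$

For nonzero $u,v\in\C$, let $\Delta(u,v)$ be the least absolute value of a logarithm of $u/v$. Set $\Delta(0,0)=0$, and set $\Delta(u,v)=\infty$ if exactly one of $u,v$ is zero. Then $\Delta$ satisfies the triangle inequality, and $\Delta(wu,wv)\leq\Delta(u,v)$, with equality if $w\neq0$.

If $f$ has finite range, let $\tf=f$. Otherwise, let $\tf(n)$ be $f(n)$ with all but its $1+\lceil\log_k(1/\eps)\rceil$ leading digits replaced by zeros. In both cases $\Delta(\tf(n),f(n))\leq\eps$. For $n<k^{3m^{10}}$ there are $m^{O(1)}$ possible values of $\tf(n)$, and each is recognized by a conjunction of output bits of an $f$--gate and their negations.

\begin{definition} A \emph{probe} is a Boolean function of $y\in\{0,1\}^m$ of the form
$$y\mapsto\Phi\big(\tf(u_1+x_1),\tf(u_2+x_2)\big).$$
Here $\Phi$ is arbitrary, $x_1$ and $x_2$ are fixed positive integers, every digit of the integers $u_1,u_2\geq0$ is a function of at most one bit of $y$, and $u_i+x_i<k^{3m^{10}}$.

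A \emph{profile} is a function $\pi:\{0,\ldots,m\}\to[0,1]$ with the following property. For each $c\in\{0,\ldots,m\}$ there is a random probe that accepts each $y$ having $|y|\geq c$ with probability within $\eps$ of $\pi(|y|-c)$.

We call $m$ \emph{soft} if there is an $s\in\{1,\ldots,m\}$ such that
\begin{equation}\label{soft}\pi(s)\leq10\pi(0)+20\eps\qquad\mbox{for every profile $\pi$.}\end{equation}
\end{definition}

By the remarks above, every probe has an $f$--circuit of depth $O(1)$ and size $m^{O(1)}$.

\begin{lemma}\label{amplify} If $m$ is not soft, then $\Maj_m$ has an $f$--circuit of depth $O(1)$ and size $m^{O(1)}$.
\end{lemma}

\begin{proof} Fix $c\in\{0,\ldots,m\}$ and $s\in\{1,\ldots,m\}$. Take a profile $\pi$ that violates the inequality in \eqref{soft}, and put $\theta=\pi(s)-\eps$. Then $\theta\geq19\eps$ and $\pi(0)+\eps\leq\theta/10$. So there is a random probe that accepts with probability at least $\theta$ when $|y|=c+s$, and at most $\theta/10$ when $|y|=c$. The OR of $\lceil1/\theta\rceil$ independent copies accepts with probability at least $1-1/e>0.63$ in the first case, and at most $0.2$ in the second.

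Take $1000m$ independent copies of this OR. By Hoeffding's inequality and a union bound over the $2^m$ inputs, we can fix all the random choices so that at least $55\%$ of the copies accept whenever $|y|=c+s$, and at most $45\%$ accept whenever $|y|=c$. Theorem \ref{apx} now gives an $f$--circuit $T_{c,s}$, of depth $O(1)$ and size $m^{O(1)}$, with value $1$ when $|y|=c+s$ and $0$ when $|y|=c$.

The circuit $T_c=\bigvee_sT_{c,s}$ has value $1$ when $|y|>c$ and $0$ when $|y|=c$. Hence $\Maj_m=\bigwedge_{c\leq m/2}T_c$.
\end{proof}

It remains to see what softness says about $f$. From here through Proposition \ref{period}, $m$ is soft and $s$ is as in \eqref{soft}.

Call a set $\mathcal T\subseteq\N$ \emph{testable} if, for some fixed integer $h$ with $0\leq h\leq k^{m^{10}}$, whether $z\in\mathcal T$ depends only on the pair $(\tf(z),\tf(z+h))$. The next lemma says that a testable set cannot be concentrated on particular residue classes. Like the proof of Theorem \ref{ASS}, it turns a test for divisibility into a way of counting.

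\begin{lemma}\label{classes} Let $\mathcal T$ be testable, let $b$ be prime to $k$, and let $X$ be an integer with $(kb)^{2m}\leq X\leq k^{m^{10}}$. For $0\leq\alpha<b$ put
$$P(\alpha)=\frac1X\#\{1\leq x\leq X: bx+\alpha\in\mathcal T\}.$$
If $\alpha\equiv\alpha'\pmod{\gcd(b,s)}$, then $P(\alpha')\leq10P(\alpha)+20\eps$.
\end{lemma}

\begin{proof} Choose $g$ with $\alpha+sg\equiv\alpha'\pmod b$, and for $\nu\in\Z$ let $\alpha_\nu\in[0,b)$ be the residue of $\alpha+\nu g$. By \eqref{soft}, it suffices to show that $\nu\mapsto P(\alpha_\nu)$ is a profile.

Let $t$ be the power of $k$ with $b<t\leq kb$. Choose $w_i\in[0,b)$ with $w_it^{i-1}\equiv g\pmod b$, and put $u=\sum_{i=1}^my_iw_it^{i-1}$. Then $u<t^m$, each digit of $u$ depends on at most one bit of $y$, and $u\equiv|y|g\pmod b$. Given $c$, choose $x_0$ uniformly from $\{1,\ldots,X\}$, and accept $y$ if
$$z=u+bx_0+\alpha_{-c}$$
lies in $\mathcal T$. This is a random probe. We have $z=bx+\alpha_{|y|-c}$, where $x-x_0$ lies in $[0,t^m]$ and does not depend on $x_0$. So the acceptance probability differs from $P(\alpha_{|y|-c})$ by at most $t^m/X\leq\eps$.
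\end{proof}

We come to the main step. That a product of two sparse integers can contain $|y|$ among its digits is classical \cite{FSS,CSV}. We space the digits along a Sidon set, so that the rest of the product can be written down without counting.

\begin{proposition}\label{local} Put $Q=sk^{7m^4}$. There is a set $\mathcal B\subseteq\N$ such that
$$\Delta\big(f(z),f(z+Q)\big)\leq6\eps\qquad(z\notin\mathcal B),$$
and such that $\#(\mathcal B\cap[1,N])\ll\eps N$ whenever $N_0\leq N\leq k^{m^{10}}$.
\end{proposition}

\begin{proof} Put $t=k^m$ and $E=7m^3$, so that $Q=st^E$. Let $e_i=2mi^2+i$ for $1\leq i\leq m$. The sum $e_i+e_j$ determines $i+j$ and $i^2+j^2$, and hence $\{i,j\}$. So the differences $e_i-e_j$ with $i\neq j$ are distinct. Also $1\leq e_i\leq3m^3$. By Theorem \ref{jac}, we can choose $a_0\in[0,t)$ so that
$$a=a_0+\sum_{j=1}^mt^{E-e_j}$$
has no prime factor below $m^5/\eps$. Then $a$ is prime to $ks$. Since $a<k^{7m^4}$, we also have $\sum_{p|a}1/p\leq\eps$.

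For $y\in\{0,1\}^m$ put $u=\sum_i(1-y_i)t^{e_i}$. Then
$$au=(m-|y|)t^E+v,\qquad v=\sum_i(1-y_i)a_0t^{e_i}+\sum_{i\neq j}(1-y_i)t^{E+e_i-e_j}.$$
The exponents of $t$ appearing in $v$ are distinct, and the coefficients lie in $[0,t)$. Thus each digit of $u$ and of $v$ depends on at most one bit of $y$.

Let $N_0\leq N\leq k^{m^{10}}$ and $X=\lfloor N/a\rfloor$. Let $\pi(\nu)$ be the proportion of $x\in\{1,\ldots,X\}$ for which
\begin{equation}\label{test}\Delta\big(\tf(ax+\nu t^E),f(a)\tf(x)\big)>2\eps.\end{equation}
We claim that $\pi$ is a profile. Given $c$, choose $x_0$ uniformly from $\{1,\ldots,X\}$, form
$$x=u+x_0,\qquad z=v+\big(ax_0+(m-c)t^E\big),$$
and accept if $\Delta(\tf(z),f(a)\tf(x))>2\eps$. This is a random probe, and $z=ax+(|y|-c)t^E$. Since $u/X\leq\eps$, the claim follows.

When $\nu=0$, inequality \eqref{test} requires $\gcd(a,x)>1$. Hence $\pi(0)\leq\eps$, and \eqref{soft} gives $\pi(s)\leq30\eps$. So the testable set
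$$\mathcal B=\big\{z:\Delta(\tf(z),\tf(z+Q))>4\eps\big\}$$
contains $ax$ for at most $31\eps X$ values of $x\leq X$. We have $X\geq(ka)^{2m}$ and $\gcd(a,ks)=1$. Lemma \ref{classes} with $b=a$ therefore gives $P(\alpha)\leq330\eps$ for every $\alpha$. Summing over $\alpha$, we find that $\#(\mathcal B\cap[1,N])\leq a+330\eps aX\ll\eps N$.
\end{proof}

Next we pass from the shift $Q$ to large multiples of $Q$. The repeated division used for this goes back to Erd\H os's characterization of the logarithm among additive functions \cite{Erd}.

\begin{lemma}\label{long} Let $N_0^2\leq N\leq k^{2m^9}$. There is a set $\mathcal E$ of $O(\eta N)$ integers such that $\Delta(f(z),f(z'))\ll\eta$ whenever
$$z,z'\in[1,N]\setminus\mathcal E,\qquad z\equiv z'\pmod Q,\qquad|z-z'|\leq N/N_0^2.$$
\end{lemma}

\begin{proof} Take a prime $r\in[m^B,2m^B]$. Then $r\nmid Q$ and $rQ\leq N_0$. Call $w\in\N$ \emph{bad} if $r\mid w$, or if one of $w,w+Q,\ldots,w+(r-1)Q$ lies in $\mathcal B$. For $N_0\leq Y\leq2N$, Proposition \ref{local} shows that the number of bad $w\leq Y$ is $O(Y/r+r\eps Y)=O(m^{-B}Y)$.

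Let $J$ be the largest integer with $r^J\leq N/N_0$. Then $J\leq m^{10}$ and $r^J\geq N/N_0^2$. For $z\in[1,N]$ define $z_0=z$, and let $z_{i+1}$ be the unique integer with $rz_{i+1}\in\{z_i,z_i+Q,\ldots,z_i+(r-1)Q\}$. By induction,
\begin{equation}\label{zi}r^iz_i=z+jQ\qquad\mbox{for some $0\leq j<r^i$.}\end{equation}
So for $i\leq J$ the map $z\mapsto z_i$ is at most $r^i$--to--one, with values in $[1,2N/r^i]$. Let $\mathcal E$ be the set of $z\in[1,N]$ for which one of $z_0,\ldots,z_J$ is bad. Then $\#\mathcal E\ll(J+1)m^{-B}N\ll\eta N$.

If $z\notin\mathcal E$ and $i<J$, then $f(rz_{i+1})=f(r)f(z_{i+1})$ and $\Delta(f(z_i),f(rz_{i+1}))\leq6r\eps$. Hence
$$\Delta\big(f(z),f(r)^Jf(z_J)\big)\leq6Jr\eps\ll\eta.$$
Now let $z,z'$ be as in the statement. By \eqref{zi}, the integers $z_J$ and $z_J'$ are congruent modulo $Q$ and differ by less than $Q+1$. So they are equal or differ by $Q$. Neither is bad, so $\Delta(f(z_J),f(z_J'))\leq6\eps$, and the lemma follows.
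\end{proof}

Lemma \ref{classes} allows us to remove the exceptional set altogether.

\begin{lemma}\label{exact} Let $b,b'\leq k^{m^7}$ be positive integers prime to $k$.
\begin{itemize}
\item[(i)] If $b\equiv b'\pmod Q$ and $|\log(b/b')|\leq N_0^{-3}$, then $\Delta(f(b),f(b'))\ll\eta$.
\item[(ii)] If $\gcd(b,Q)=1$, then $f(b)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof} Put $X_1=k^{m^9}$. For (i), assume that $b\leq b'$, and write $M=bb'$. Call $x$ \emph{admissible} if $\gcd(x,M)=1$ and $f(x)\neq0$. Let $S(Y)$ be the number of admissible $x\leq Y$. Every $n$ with $f(n)\neq0$ is the product of an admissible number and a number $w$ whose prime factors all divide $M$. So \eqref{dense} gives
$$\sum_wS(X_1/w)\gg m^{-9A}X_1,$$
the sum being over such $w$. The terms with $w>X_1^{1/2}$ contribute at most $X_1^{3/4}\sum_ww^{-1/2}\leq X_1^{3/4}M^2$, which is negligible. Also $\sum_w1/w\leq\omega(M)+1\ll m^7$. Hence there is a $w\leq X_1^{1/2}$ such that $X=\lfloor X_1/w\rfloor$ satisfies
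\begin{equation}\label{adm}S(X)\gg m^{-9A-7}X.\end{equation}
Note that $(kb')^{2m}\leq X\leq X_1$.

Apply Lemma \ref{long} with $N=3bX$, and put $H=\lfloor N/(QN_0^2)\rfloor$. For a suitable constant $C_1$ and each $1\leq j\leq H$, the testable set
$$\mathcal T_j=\big\{z:\Delta(\tf(z),\tf(z+jQ))>C_1\eta\big\}$$
has $O(\eta N)$ elements in $[1,2bX]$, since for each of them $z$ or $z+jQ$ lies in $\mathcal E$. Use the notation of Lemma \ref{classes} for the set $\mathcal T_j$ and the modulus $b$. We have $\sum_\alpha P(\alpha)\ll\eta b$. At least $b/m$ of the residues $\alpha$ are divisible by $\gcd(b,s)$, so one of these has $P(\alpha)\ll m\eta$. That lemma then gives $P(0)\ll m\eta$. The same argument applies to the modulus $b'$. Thus, for every $j$,
\begin{equation}\label{mult}\#\{x\leq X:bx\in\mathcal T_j\}+\#\{x\leq X:b'x\in\mathcal T_j\}\ll m\eta X.\end{equation}

Consider the pairs $(x,j)$ with $1\leq x\leq X$ and $1\leq j\leq H/2$, and put $j^*=j+(b'-b)x/Q$. Since $b'-b\leq2bN_0^{-3}$, the map $(x,j)\mapsto(x,j^*)$ is an injection into the integer points of $[1,X]\times[1,H]$. By \eqref{mult}, only $O(m\eta XH)$ pairs have $bx\in\mathcal T_{j^*}$ or $b'x\in\mathcal T_j$. As $m\eta=o(m^{-9A-7})$, it follows from \eqref{adm} that some pair with $x$ admissible has neither property. For this pair we have $bx+j^*Q=b'x+jQ$, and therefore
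$$\Delta\big(f(b),f(b')\big)=\Delta\big(f(bx),f(b'x)\big)\ll\eta.$$

For (ii), suppose that $f(b)=0$. Then $b>1$, and $f(b^2x+b)=f(b)f(bx+1)=0$ for all $x$. The support of $f$ is testable, and $\gcd(b^2,s)=1$. Lemma \ref{classes}, with modulus $b^2$ and $X=X_1$, shows that the support has $O(\eps b^2X_1)$ elements up to $b^2X_1$. This contradicts \eqref{dense}.
\end{proof}

For the rest of this section $f$ has finite range. Since $\eta\to0$, the conclusion of Lemma \ref{exact}(i) then reads $f(b)=f(b')$.

If $f$ takes a nonzero value at powers of infinitely many different primes, then all powers of that value lie in the range of $f$, so it is a root of unity. Hence there are positive integers $W$ and $d$ such that $f(n)^d\in\{0,1\}$ for all $n$ prime to $W$. By Hensel's lemma, there is an $\ell\geq1$ such that every integer congruent to $1$ modulo $k^\ell$ is a $d$th power modulo every power of $k$. None of $W,d,\ell$ depends on $m$.

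\begin{proposition}\label{period} Let $m$ be soft, let $s'$ be the largest divisor of $s$ that is prime to $k$, and put $q=s'k^\ell$. Then $f^*$ has period $q$ on $[1,k^m]$.
\end{proposition}

\begin{proof} Let $b,b'\leq k^m$ be prime to $k$ and congruent modulo $q$. Write $Q=s'K$, so that every prime factor of $K$ divides $k$. By the choice of $\ell$, there is a $\gamma$ with $b\gamma^d\equiv b'\pmod K$ and $\gamma\equiv1\pmod{s'}$. Then $\gamma$ is prime to $Q$, and $b\gamma^d\equiv b'\pmod Q$.

Choose, one after another, pairwise coprime integers $c_1,\ldots,c_d,c_1',\ldots,c_d'$, all prime to $Wbb'$, such that
\begin{align*}
c_i&\equiv\gamma\pmod Q,&\big|c_i-N_0^5(b'/b)^{1/d}\big|&\leq N_0,\\
c_i'&\equiv1\pmod Q,&\big|c_i'-N_0^5\big|&\leq N_0.
\end{align*}
This is possible by Theorem \ref{jac}, since each choice has to avoid only $O(m^6)$ primes. By Lemma \ref{exact}, the values $f(c_i)$ are equal and nonzero, so their product is $1$. The same holds for the values $f(c_i')$. The integers $bc_1\cdots c_d$ and $b'c_1'\cdots c_d'$ are of size $k^{O(m^6)}$ and congruent modulo $Q$, and their ratio is $1+O(k^mN_0^{-4})$. So Lemma \ref{exact}(i) applies to them, and
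$$f(b)=f(bc_1\cdots c_d)=f(b'c_1'\cdots c_d')=f(b').$$
Since $k\mid q$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}] If only finitely many $m$ are soft, then $f$ is $\TC$--hard by Lemma \ref{amplify}. Suppose instead that infinitely many are soft. Let $b\equiv b'\pmod{k^\ell}$ be prime to $k$, and take a large soft $m$ with $b,b'\leq k^m/m$. Proposition \ref{period} gives $f(s'b)=f(s'b')$. As $f$ is completely multiplicative and $f(s')\neq0$, we get $f(b)=f(b')$. Thus $f^*$ is a Dirichlet character modulo $k^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}] For every $\ell$ there is a prime $p\equiv1\pmod{k^\ell}$, and $\lambda(p)\neq\lambda(1)$. So the first alternative of Theorem \ref{complete} fails.
\end{proof}

The same proof shows that $\Omega(n)$ modulo any fixed $d\geq2$ is $\TC$--hard. For Theorem \ref{finite} we need to compare the periods that come from different values of $m$.

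\begin{lemma}\label{glue} Suppose that, for all large $m$, a sequence $F$ has a period $q_m\ll m$ on $[1,m^3]$. Then $F$ is periodic.
\end{lemma}

\begin{proof} Fix a large $m_0$ and put $q=q_{m_0}$. Suppose that $F$ has period $q$ on $[1,m^3]$ for some $m\geq m_0$, and let $n+q\leq(m+1)^3$. Let $n'\in[1,q_{m+1}]$ be congruent to $n$ modulo $q_{m+1}$. Since $n'+q\leq m^3$, we have $F(n+q)=F(n'+q)=F(n')=F(n)$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}] If $f$ is not $\TC$--hard infinitely often, then all large $m$ are soft by Lemma \ref{amplify}. Now apply Proposition \ref{period} and Lemma \ref{glue}.
\end{proof}

\section{Majority and (non)Regularity}\label{reg}

In this section $f$ is integer--valued, satisfies \eqref{dense}, and has $|f(n)|\leq n^A$. Lemma \ref{exact} now gives only approximate equalities. We make them exact by a stability argument of the kind introduced by Hyers \cite{Hy}, followed by the classical finite--difference proof that a power function with integer values has an integer exponent.

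\begin{proposition}\label{power} Let $m$ be soft, and put $q=sk$. There is an integer $j\geq0$ such that $|f^*(n)|/n^j$ has period $q$ on $[1,m^3]$.
\end{proposition}

\begin{proof} Put $T=5\log N_0$. For $\gamma\in(\Z/Q\Z)^\times$ and $t\in[T,4T]$, say that an integer $c$ \emph{represents} $(\gamma,t)$ if $c\equiv\gamma\pmod Q$ and $|\log c-t|\leq N_0^{-3}/4$. By Theorem \ref{jac}, there is a representative prime to any prescribed positive integer up to $k^{m^7}$. Fix one representative $c$ of each pair, and put $\Psi(\gamma,t)=\log|f(c)|$. By Lemma \ref{exact}, this is finite, and another representative would change it by $O(\eta)$. Using coprime representatives, we get from the same lemma that
\begin{equation}\label{cauchy}\Psi(\gamma\gamma',t+t')=\Psi(\gamma,t)+\Psi(\gamma',t')+O(\eta)\qquad(T\leq t,t'\leq2T).\end{equation}
Write $\psi(t)=\Psi(1,t)$. The average over $\gamma'$ of the left side of \eqref{cauchy} does not depend on $\gamma$. Hence $\Psi(\gamma,t)=\psi(t)+O(\eta)$ on $[T,2T]$. Two applications of \eqref{cauchy} also give
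$$2\psi\Big(\frac{t+t'}2\Big)=\psi(t)+\psi(t')+O(\eta)\qquad(T\leq t,t'\leq2T).$$
Let $\kappa t+\beta$ be the affine function that agrees with $\psi$ at $T$ and $2T$. Let $D$ be the supremum of $|\psi(t)-\kappa t-\beta|$ on $[T,2T]$; it is finite because $\psi$ takes finitely many values. Every point of this interval is the midpoint of an endpoint and a point of the interval. So $2D\leq D+O(\eta)$, and therefore
$$\Psi(\gamma,t)=\kappa t+\beta+O(\eta)\qquad(T\leq t\leq2T).$$

Let $b,b'\leq k^m$ be prime to $k$ and congruent modulo $q$. By the Chinese remainder theorem, there is a unit $\gamma$ with $b\gamma\equiv b'\pmod Q$. Take representatives $c$ of $(\gamma,T+\log b')$ and $c'$ of $(1,T+\log b)$, both prime to $bb'$. Lemma \ref{exact}(i) applies to $bc$ and $b'c'$. It shows that either $f(b)=f(b')=0$, or both values are nonzero and
\begin{equation}\label{ratio}\frac{|f(b)|}{|f(b')|}=\Big(\frac b{b'}\Big)^{\kappa}\big(1+O(\eta)\big).\end{equation}
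In particular, $|f(b)|=b^\kappa(1+O(\eta))$ if $b\equiv1\pmod q$. Since $1\leq|f(b)|\leq b^A$ for such $b$, we have $-\frac12\leq\kappa\leq A+\frac12$.

Put $R=A+2$, so that $R\geq3$ and $B=10R^2$. Take $x\equiv1\pmod q$ with $x\asymp m^{2R}$. The $R$th difference of $|f|$ at $x$ with step $q$ is an integer. By the mean value theorem, it equals
$$\kappa(\kappa-1)\cdots(\kappa-R+1)\,q^R\xi^{\kappa-R}+O\big(\eta m^{2R^2}\big)$$
for some $\xi\asymp x$. Both terms tend to $0$ as $m\to\infty$, so the integer is $0$. It follows that $\kappa(\kappa-1)\cdots(\kappa-R+1)\ll\eta m^{5R^2}$. Hence $\kappa=j+O(\eta m^{5R^2})$ for an integer $j$ with $0\leq j<R$.

Finally, let $b,b'\leq m^3$ in \eqref{ratio}. The rational number $|f(b)|b'^j/(|f(b')|b^j)$ has denominator at most $m^{6R}$, and it equals $1+O(\eta m^{5R^2}\log m)=1+o(m^{-6R})$. So it equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integer}] Suppose that $f$ is not $\TC$--hard infinitely often. Then all large $m$ are soft. Let $q_m$ and $j_m$ be given by Proposition \ref{power}. For $n=1+q_mq_{m+1}\leq m^3$ we have $n^{j_m}=|f(n)|=n^{j_{m+1}}$. So $j_m$ has a constant value $j$ for large $m$, and $|f^*(n)|/n^j$ is periodic by Lemma \ref{glue}. The sign of $f$ is a multiplicative function of finite range that can be read off an $f$--gate. By Theorem \ref{finite}, the sign of $f^*$ is periodic. Hence $f^*(n)=n^j\chi(n)$, where $\chi$ has a period $q$ divisible by $k$.

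It remains to exclude $j\geq2$. We have $f(x)=x^j$ for $x\equiv1\pmod q$. Put $t=k^m$ and $E=5jm$, and let
$$u=\sum_{i=1}^my_it^{m+i},\qquad v=\sum_{i=1}^mt^{E-m-i},\qquad x=1+q(u+v).$$
Each digit of $x$ depends on at most one bit of $y$. Expand $x^j$ as a polynomial in $t$. Its coefficients are nonnegative and at most $(1+2qm)^j<t$, so they are the base--$t$ digits of $x^j$. Among the products $u^av^b$ with $a+b\leq j$, only $uv$ can contain $t^E$. So the coefficient of $t^E$ is $j(j-1)q^2|y|$. If $j\geq2$, then one block of digits of $f(x)$ determines $|y|$, and $f$ is $\TC$--hard. Thus $j\leq1$.
\end{proof}

For the familiar arithmetic functions, Proposition \ref{power} gives hardness at every input length.

\begin{corollary} Let $f$ be as in Theorem \ref{integer}. If $|f(p^2)|\neq f(p)^2$ for all large primes $p$, then $f$ is $\TC$--hard in every base. This applies to $\varphi$, $\mu$, $\rho$, the divisor function $\tau$, and the sum of divisors $\sigma$.
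\end{corollary}

\begin{proof} Suppose that a large $m$ is soft. Take $q$ and $j$ from Proposition \ref{power}, and put $F(n)=|f^*(n)|/n^j$. A prime $p\in(m,2m]$ does not divide $q$, and $p(p+q)\leq m^3$. So
$$F(p^2)=F(p(p+q))=F(p)F(p+q)=F(p)^2,$$
contrary to the hypothesis. Now apply Lemma \ref{amplify}.
\end{proof}

\section{Concluding Remarks}

The test \eqref{test} compares $f(x)$ with $f(ax+Q)$, so it concerns the two--point correlations discussed at the end of \cite{Coons}. For $\lambda$ and fixed linear forms, these correlations are now known to vanish, by Tao \cite{Tao} for logarithmic averages and by \cite{OAI} for ordinary ones. Our multiplier $a$ is not fixed: its length is a power of the length of $x$. On the other hand, we need only know that the test detects an error with probability at least a negative power of $\log x$. This is why an elementary argument suffices.

Some condition on the support is needed in Theorems \ref{finite} and \ref{integer}. In base $2$, the characteristic function of the powers of $3$ is multiplicative and is not periodic on the odd numbers. It lies in $\AC$, because it has at most $L$ nonzero values on $L$--digit integers. We do not know how far \eqref{dense} can be weakened.

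Although Theorem \ref{finite} is stated for infinitely many lengths, its proof says which lengths work. Majority on $m$ bits reduces to $f$ for every large $m$ such that $f^*$ has no period of size at most $k^\ell m$ on $[1,k^m]$. In the other direction, if $k$ is prime, $f$ has finite range and $f^*$ is periodic, then $f\in\ACC$. If $k$ has two distinct prime factors, our results do not decide the complexity of the factors of $f$ at those primes. The parity of the $2$--adic valuation in base $6$ is the simplest example.

Our reductions are worst--case, so they do not extend the orthogonality in Theorem \ref{Green} to larger classes. See \cite{KKV} for conjectures of that kind. They also leave open the conjecture in \cite{Coons} that $\sum_{n\geq1}f(n)2^{-n}$ is transcendental for every nontrivial completely multiplicative $f:\N\to\{-1,1\}$.

\begin{thebibliography}{99}

\bibitem{Ajt} M.~Ajtai, \emph{$\Sigma^1_1$-formulae on finite structures}, Ann. Pure Appl. Logic \textbf{24} (1983), 1--48.

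\bibitem{AB} M.~Ajtai and M.~Ben-Or, \emph{A theorem on probabilistic constant depth computations}, Proc. 16th ACM Symposium on Theory of Computing, 1984, 471--474.

\bibitem{ASS} E.~Allender, M.~Saks, and I.~Shparlinski, \emph{A lower bound for primality}, J. Comput. System Sci. \textbf{62} (2001), 356--366.

\bibitem{BBC} J.~P. Bell, N.~Bruin, and M.~Coons, \emph{Transcendence of generating functions whose coefficients are multiplicative}, Trans. Amer. Math. Soc. \textbf{364} (2012), 933--959.

\bibitem{BS} J.~Bell and D.~Smertnig, \emph{Mahler series with multiplicative coefficient sequences}, arXiv:2603.23456.

\bibitem{CSV} A.~K. Chandra, L.~Stockmeyer, and U.~Vishkin, \emph{Constant depth reducibility}, SIAM J. Comput. \textbf{13} (1984), 423--439.

\bibitem{Coons} M.~Coons, \emph{(Non)Automaticity of number theoretic functions}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010), 339--352.

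\bibitem{Erd} P.~Erd\H os, \emph{On the distribution function of additive functions}, Ann. of Math. (2) \textbf{47} (1946), 1--20.

\bibitem{FSS} M.~Furst, J.~B. Saxe, and M.~Sipser, \emph{Parity, circuits, and the polynomial-time hierarchy}, Math. Systems Theory \textbf{17} (1984), 13--27.

\bibitem{Green} B.~Green, \emph{On (not) computing the M\"obius function using bounded depth circuits}, Combin. Probab. Comput. \textbf{21} (2012), 942--951.

\bibitem{GW} J.~Gr\"unberger and A.~Winterhof, \emph{Some notes on the pseudorandomness of Legendre symbol and Liouville function}, arXiv:2411.05471.

\bibitem{Hy} D.~H. Hyers, \emph{On the stability of the linear functional equation}, Proc. Nat. Acad. Sci. U.S.A. \textbf{27} (1941), 222--224.

\bibitem{Iwa} H.~Iwaniec, \emph{On the problem of Jacobsthal}, Demonstratio Math. \textbf{11} (1978), 225--231.

\bibitem{KKV} G.~Kalai, M.~Kumar, and B.~L. Volk, \emph{M\"obius-pseudorandomness for algebraic circuits}, arXiv:2611.21201.

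\bibitem{KK} O.~Klurman and P.~Kurlberg, \emph{A note on multiplicative automatic sequences, II}, arXiv:1905.10897.

\bibitem{Kon} J.~Konieczny, \emph{On multiplicative automatic sequences}, arXiv:1905.11981.

\bibitem{KLM} J.~Konieczny, M.~Lema\'nczyk, and C.~M\"ullner, \emph{Multiplicative automatic sequences}, arXiv:2004.04920.

\bibitem{OAI} OpenAI, \emph{Ordinary two-point correlations of multiplicative functions}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Raz} A.~A. Razborov, \emph{Lower bounds on the size of bounded depth circuits over a complete basis with logical addition}, Math. Notes \textbf{41} (1987), 333--338.

\bibitem{Smo} R.~Smolensky, \emph{Algebraic methods in the theory of lower bounds for Boolean circuit complexity}, Proc. 19th ACM Symposium on Theory of Computing, 1987, 77--82.

\bibitem{Tao} T.~Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016), e8.

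\end{thebibliography}
\end{document}
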